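\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\numberwithin{equation}{section}

\title{On the sums $p^c+(p_1p_2)^c$ in almost all short intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $c>1$. We prove that for almost all $x$ the inequality
$|p^c+(p_1p_2)^c-x|<x^{1-2/c}(\log x)^A$ can be solved in primes, where $A$ is
an absolute constant. The exponent $1-2/c$ is best possible. We also prove that
almost all integers have the form $[p^c]+[m^c]$ throughout the largest possible
range $1<c<2$, even when $m$ must be a product of two primes.
\end{abstract}

\section{\bf Introduction and main results}

Let $c>1$ be a fixed real number. Piatetski-Shapiro [14] began the study of
approximations to a large number by sums of $c$-th powers of primes. With only
two summands it is natural to allow a small set of exceptions. Laporta [11]
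proved that for $1<c<15/14$ the inequality
\begin{equation}\label{two}
|p_1^c+p_2^c-x|<\varepsilon
\end{equation}
has a solution for almost all $x$. After several improvements, Baker [1]
reached exponents up to $39/29$, both for \eqref{two} and for the inequality
with four primes and every large $x$. Counting the available sums shows that
the result on \eqref{two} is false for $c\geq 2$.

A gap remains when one variable is an arbitrary integer. Balanzario, Garaev and
Zuazua [2] proved that almost all $n$ can be written as
\begin{equation}\label{floor}
n=[p^c]+[m^c]
\end{equation}
if $1<c<17/11$, and again the counting limit is $c<2$. For $c$ close to $1$
every large $n$ has this form, by Kumchev [10] ($c<16/15$) and Yu [16]
($c<11/10$). Petrov and Tolev [13] showed that for $c<29/28$ one can also
require $m$ to have at most $[52/(29-28c)]+1$ prime factors.

For general $c$, the sums $m^c+n^c$ near $x$ have mean spacing
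$\asymp x^{1-2/c}$, and one asks whether almost all slightly longer intervals
contain such a sum. For $c=3$ the exponent in question is $1/3$. Br\"udern and
Wooley [3] obtained $7/18+\varepsilon$, with no restriction on $m$ and $n$.

We shall reach the mean spacing, up to a power of the logarithm, for every
$c>1$. One variable will be a prime and the other a product of two primes.

\medskip
{\bf Theorem 1.} Let $c>1$, $X\geq 3$ and $1\leq W\leq X^{1/(2c)}$. For all
$x\in[X,2X]$ outside a set of measure $O(XW^{-1/4500}\log^{11}X)$, the
inequality
\begin{equation}\label{main}
|p^c+(p_1p_2)^c-x|<WX^{1-2/c}
\end{equation}
has $\gg W\log^{-3}X$ solutions in primes $p,p_1,p_2$.

\medskip
For $W=(\log X)^{50000}$ the exceptional set has measure $o(X)$. We have not
tried to optimize the constants. Some power of $\log X$ is necessary, because
only $O(X^{2/c}\log\log X/\log^2X)$ of the sums $p^c+(p_1p_2)^c$ lie below $3X$.
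Integer values of $c$ are allowed. For example, almost all intervals
$(x,x+(\log x)^{50001}]$ contain a number $p^2+(p_1p_2)^2$.

Two more primes remove the exceptional set.

\medskip
{\bf Corollary 1.} Let $c>1$. For every sufficiently large $R$ there are primes
$p_1,\dots,p_5$ with
$$|p_1^c+p_2^c+p_3^c+(p_4p_5)^c-R|<R^{1-2/c}(\log R)^{100000}.$$

Our second theorem determines the exponents $c>1$ for which \eqref{floor} is
soluble for almost all $n$.

\medskip
{\bf Theorem 2.} Let $1<c<2$. All but $O(X^{1-(2-c)/18000})$ of the positive
integers $n\leq X$ can be written as
$$n=[p^c]+[(p_1p_2)^c]$$
with primes $p,p_1,p_2$.

\medskip
For $c\geq 2$ only $O(X/\log X)$ integers $n\leq X$ have the form
\eqref{floor}, so the range cannot be enlarged.

\medskip
{\bf Corollary 2.} Let $1<c<2$. Every sufficiently large integer has the form
$[p_1^c]+[p_2^c]+[p_3^c]+[(p_4p_5)^c]$ with primes $p_1,\dots,p_5$.

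\medskip
{\bf Remark.} The spacing theorem of Robert and Sargos [15] bounds the variance
in these problems by slightly more than the square of the main term. So a small
saving is needed in a fourth moment with non-smooth coefficients. We obtain it
in Lemma 6. The exponential sum over $p_1p_2$ is a sum of dilates of one
function, and we show that the large values of these dilates seldom coincide.
Dilation by small primes is familiar from the Daboussi--K\'atai criterion [9].
A very small prime factor is also used in the work of Harman [5] and of
Matom\"aki and Radziwi\l\l\ [12] on almost all short intervals. Our argument
needs the factor $p_1$, and it does not extend the range of $c$ in \eqref{two}.

\medskip
{\bf Notations.} We write $[x]$ and $\{x\}$ for the integer and fractional parts
of $x$, and $e(x)=e^{2\pi ix}$. The condition $N<n\leq 2N$ is abbreviated to
$n\sim N$. The letter $p$, with or without a subscript, stands for a prime, and
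so does $k$. Implied constants may depend on $c$, and in Section 2 on $\alpha$.

\section{\bf The spacing problem of the real powers}

Let ${\cal N}(N;\delta)$ be the number of solutions of
$$|n_1^\alpha+n_2^\alpha-n_3^\alpha-n_4^\alpha|\leq\delta N^\alpha,
\qquad n_j\sim N\quad(j=1,2,3,4).$$
Robert and Sargos [15] proved that
${\cal N}(N;\delta)\ll(N^2+\delta N^4)N^\varepsilon$ for $\alpha\neq0,1$. In
Huang's related work [6] on rational points near surfaces the loss is
$\exp(C\sqrt{\log N})$. For Theorem 1 we can afford only a power of $\log N$.

Lemma 1 is van der Corput's transformation. Lemma 2 is the required spacing
bound. Its proof follows the scheme of [15], which alternates this
transformation with a positivity argument. We use Gaussian weights, so that
neither step loses a constant factor. Lemma 3 is the resulting mean value
estimate.

\medskip
{\bf Lemma 1.} Let $\alpha>1$, $\beta=\alpha/(\alpha-1)$ and $t>0$. Put
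$t^*=t^{1-\beta}$ and $x_m=t^*m^{\beta-1}$ for $m=1,2,\dots$. If
$1\leq r\leq y\leq 2r$ and $s=tr^{\alpha-1}$, then
$$\sum_{r\leq n<y}e(tn^\alpha/\alpha)
=e(1/8)\sum_{r\leq x_m<y}
\frac{e(-t^*m^\beta/\beta)}{((\alpha-1)tx_m^{\alpha-2})^{1/2}}+O(E(r,s)),$$
where $E(r,s):=\min(r,1/s)+r^{1/2}+\log(2+s)$.

\begin{proof}
Let $f(x)=tx^\alpha/\alpha$. Then $f'(x_m)=m$ and
$f(x_m)-mx_m=-t^*m^\beta/\beta$.

If $s<2^{-\alpha}$, then $s\leq f'\leq1/2$ on $[r,2r]$. The sum on the right is
empty, and the sum on the left is $\ll\min(r,1/s)$ by the Kusmin--Landau
inequality [4, Theorem 2.1].

If $s\geq2^{-\alpha}$, we use [4, Lemma 3.6]. It states that if
$f''\asymp Fr^{-2}$ and $f^{(j)}\ll Fr^{-j}$ $(j=3,4)$ on an interval
$I\subset[r,2r]$, then
$$\sum_{n\in I}e(f(n))=\sum_{m\in f'(I)}
\frac{e(f(x_m)-mx_m+1/8)}{f''(x_m)^{1/2}}
+O\big(\log(2+F/r)+rF^{-1/2}\big).$$
Here $F=rs$. Both $rF^{-1/2}$ and any terms at the endpoints are $O(r^{1/2})$.
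\end{proof}

{\bf Lemma 2.} Let $\alpha>1$, $N\geq2$ and $\delta>0$. Then
$${\cal N}(N;\delta)\ll(N^2+\delta N^4)\log^4N.$$

\begin{proof}
We keep the notation of Lemma 1. For $M,L\geq1$ define
\begin{align*}
g_t(x)&:=x^{(\alpha-2)/4}\exp\big(-\pi x^2/M^2-\pi t^2x^{2\alpha-2}/L^2\big),\\
\Theta_\alpha(t;M,L)&:=\sum_{n\geq1}g_t(n)e(tn^\alpha/\alpha),\qquad
\Psi_\alpha(M,L):=\int_0^\infty|\Theta_\alpha(t;M,L)|^4dt .
\end{align*}
The integrand is even in $t$. Expanding the fourth power and evaluating the
Gaussian integral, we find
\begin{equation}\label{gauss}
\Psi_\alpha(M,L)=\frac L2\sum_{n_1,\dots,n_4\geq1}
\frac{\exp(-\pi L^2\Phi^2/Q^2)}{Q}
\prod_{j=1}^4n_j^{(\alpha-2)/4}e^{-\pi n_j^2/M^2},
\end{equation}
where $\Phi=(n_1^\alpha+n_2^\alpha-n_3^\alpha-n_4^\alpha)/\alpha$ and
$Q=(\sum_jn_j^{2\alpha-2})^{1/2}$. Put
$$u(M,L):=\Big(\frac{\Psi_\alpha(M,L)}{ML}\Big)^{1/4},\qquad
u^*(M,L):=\Big(\frac{(\beta-1)\Psi_\beta(L,M)}{ML}\Big)^{1/4}.$$
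By \eqref{gauss}, $u$ is non-increasing in $L$ and $u^*$ is non-increasing in
$M$. We claim that
\begin{equation}\label{dual}
|u(M,L)-u^*(M,L)|\leq C\qquad(1/2\leq L/M\leq2)
\end{equation}
with a constant $C=C(\alpha)$.

On $[r,2r]$ the function $g_t$ is a product of positive monotonic functions. Its
maximum and its total variation there are
$\ll r^{(\alpha-2)/4}\exp(-\pi r^2/M^2-\pi s^2/L^2)$, where $s=tr^{\alpha-1}$.
We apply Lemma 1 and partial summation for $r=1,2,4,\dots$. This gives, for
every $y\leq\infty$,
\begin{equation}\label{weighted}
\sum_{n<y}g_t(n)e(tn^\alpha/\alpha)
=e(1/8)\sum_{1\leq x_m<y}
\frac{g_t(x_m)e(-t^*m^\beta/\beta)}{((\alpha-1)tx_m^{\alpha-2})^{1/2}}
+O({\cal E}_\alpha(t;M,L)),
\end{equation}
where
$${\cal E}_\alpha(t;M,L):=\sum_{r=1,2,4,\dots}
r^{(\alpha-2)/4}e^{-\pi r^2/M^2-\pi s^2/L^2}E(r,s).$$
Let $\|\cdot\|_4$ be the norm of $L^4(0,\infty)$. We have $dt=r^{1-\alpha}ds$ and
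$$\int_0^\infty e^{-4\pi s^2/L^2}E(r,s)^4ds\ll r^3+r^2L+L\log^42L.$$
So for $L\asymp M$ Minkowski's inequality gives
\begin{equation}\label{err}
\|{\cal E}_\alpha(\cdot\,;M,L)\|_4\ll\sum_{r=1,2,4,\dots}e^{-\pi r^2/M^2}
\big(r^{1/2}+(rL)^{1/4}+(L/r)^{1/4}\log2L\big)\ll M^{1/2}.
\end{equation}

For $y=x_1$ the sum on the right of \eqref{weighted} is empty. Hence the terms
of $\Theta_\alpha(t;M,L)$ with $tn^{\alpha-1}<1$ have sum
$O({\cal E}_\alpha(t;M,L))$. Replacing $(\alpha,t,M,L)$ by $(\beta,t^*,L,M)$, we
see that the terms of $\Theta_\beta(t^*;L,M)$ with $x_m<1$ have sum
$O({\cal E}_\beta(t^*;L,M))$.

Next take $y=\infty$. Since $tx_m^{\alpha-1}=m$ and
$(\beta-1)(2-\alpha)=\beta-2$, we have
$$\frac{g_t(x_m)}{((\alpha-1)tx_m^{\alpha-2})^{1/2}}
=J(t)\,m^{(\beta-2)/4}\exp\big(-\pi m^2/L^2-\pi(t^*)^2m^{2\beta-2}/M^2\big),$$
where $J(t)=(\beta-1)^{1/2}t^{-\beta/4}$. Therefore
$$\Theta_\alpha(t;M,L)=e(1/8)J(t)\overline{\Theta_\beta(t^*;L,M)}
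+O\big({\cal E}_\alpha(t;M,L)+J(t){\cal E}_\beta(t^*;L,M)\big).$$
Now $J(t)^4=(\beta-1)|dt^*/dt|$. Taking norms, and using \eqref{err} for both
$\alpha$ and $\beta$, we obtain \eqref{dual}.

By \eqref{dual} and the monotonicity of $u$ and $u^*$,
$$u(2M,2M)\leq u(2M,M)\leq u^*(2M,M)+C\leq u^*(M,M)+C\leq u(M,M)+2C.$$
Thus $\Psi_\alpha(M,M)\ll M^2\log^42M$ when $M$ is a power of $2$. Choose such
an $M$ with $N\leq M<2N$. Each solution counted by ${\cal N}(N;N^{-2})$
contributes $\gg1$ to \eqref{gauss} with $L=M$. This proves the lemma for
$\delta\leq N^{-2}$.

For larger $\delta$ we use the box argument of [17, proof of Lemma 3]. Cut the
real line into consecutive intervals of length $N^{\alpha-2}$. Let $\nu_i$ be
the number of pairs $n_1,n_2\sim N$ with $n_1^\alpha+n_2^\alpha$ in the $i$-th
interval. By Cauchy's inequality,
$${\cal N}(N;\delta)\leq\sum_{|i-j|\leq\delta N^2+1}\nu_i\nu_j
\ll\delta N^2\sum_i\nu_i^2\leq\delta N^2{\cal N}(N;N^{-2}).\qedhere$$
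\end{proof}

{\bf Lemma 3.} Let $L\geq2$, $T>0$, $|b_l|\leq1$ and
\begin{equation}\label{B}
B(t):=\sum_{l\sim L}b_l\,e(t(l/L)^c).
\end{equation}
Then
$$\int_{-T}^T|B(t)|^2dt\ll TL+L^2,\qquad
\int_{-T}^T|B(t)|^4dt\ll(TL^2+L^4)\log^4L.$$

\begin{proof}
Insert the weight $\sin^2(\pi t/2T)/(\pi t/2T)^2$ and integrate over the real
line. The Fourier transform of the weight is $O(T)$ and vanishes outside
$[-1/2T,1/2T]$. Hence the first integral is $\ll TL(1+L/T)$. The second is
$\ll T{\cal N}(L;1/T)$ with $\alpha=c$, and Lemma 2 applies.
\end{proof}

\section{\bf Preliminary lemmas for Theorem 1}

Lemma 4 will bound the Mellin transform of $|B(t)|^2$ at individual points.
Lemma 5 is the usual high moment estimate for a short Dirichlet polynomial over
primes; compare [12, Lemma 8].

\medskip
{\bf Lemma 4.} Let $L\geq2$, $|u_l|\leq1$, $|v_l|\leq1$ and
$$D(\tau):=\sum_{L<l'<l\leq2L}u_lv_{l'}\big((l/L)^c-(l'/L)^c\big)^{-1/2-i\tau}.$$
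Then $D(\tau)\ll L^2$ for all real $\tau$, and
$$D(\tau)\ll L^2(1+|\tau|)^{-1/150}\qquad(|\tau|\leq L^{5/2}).$$

\begin{proof}
Each term is $\ll((l-l')/L)^{-1/2}$, which gives the first bound. For the second
we may suppose that $\tau$ is large and positive. Put $\theta=\tau^{-1/75}$ and
$H=L\tau^{-1/3}$. Since $L\geq\tau^{2/5}$, we have
$\tau^{1/15}\leq H\leq\theta L$.

Cut $(L,2L]$ into $O(L/H)$ intervals $I=(z,z']$ of length at most $H$. Let $D_I$
be the part of $D(\tau)$ with $l\in I$ and $l'\leq z-\theta L$. The terms that
occur in no $D_I$ have $l-l'\leq2\theta L$, and they contribute
$O(\theta^{1/2}L^2)$. By Cauchy's inequality,
$$|D_I|^2\ll L\sum_{l_1,l_2\in I}
\Big|\sum_{L<n\leq z-\theta L}w(n)e(f(n))\Big|.$$
Here $w(n)=\prod_{j=1}^2((l_j/L)^c-(n/L)^c)^{-1/2}$ is increasing and
$\ll\theta^{-1}$, and
$$f(n)=\frac{\tau}{2\pi}\big(\varphi(l_2/L,n/L)-\varphi(l_1/L,n/L)\big),\qquad
\varphi(x,y)=\log(x^c-y^c).$$
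For $1\leq y$ and $y+\theta\leq x\leq2$, the derivative
$$\varphi_{xyy}=c^2x^{c-1}\Big(\frac{(c-1)y^{c-2}}{(x^c-y^c)^2}
+\frac{2cy^{2c-2}}{(x^c-y^c)^3}\Big)$$
satisfies $1\ll\varphi_{xyy}\ll\theta^{-3}$. So for $l_1\neq l_2$ we have
$\lambda\ll|f''|\ll\theta^{-3}\lambda$, where
$$\lambda:=\tau|l_1-l_2|L^{-3}\leq\tau^{2/3}L^{-2}\leq\tau^{-2/15}.$$
By the second derivative test [4, Theorem 2.2] and partial summation, the inner
sum is $\ll\theta^{-4}L\lambda^{1/2}+\theta^{-1}\lambda^{-1/2}$. For $l_1=l_2$
it is $\ll\theta^{-1}L$. Hence
$$|D_I|^2\ll H^2L^2\big(\theta^{-4}\tau^{-1/15}+\theta^{-1}\tau^{-1/3}
+\theta^{-1}H^{-1}\big)\ll H^2L^2\theta^{-4}\tau^{-1/15}.$$
Summing over $I$ gives
$D(\tau)\ll L^2(\theta^{1/2}+\theta^{-2}\tau^{-1/30})\ll L^2\tau^{-1/150}$.
\end{proof}

{\bf Lemma 5.} Let $100\leq K\leq Y$ and $\log Y\leq K^{1/900}$. Put
\begin{equation}\label{P}
P(\tau):=\sum_{k\sim K}k^{ic\tau},
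\end{equation}
where $k$ runs over primes. Then the set of $|\tau|\leq Y$ with
$|P(\tau)|>K^{1-1/900}$ has measure $O(Y^{1/150})$.

\begin{proof}
Let $r$ be the least integer with $K^r\geq Y$. Then $K^r\leq Y^2$ and
$2r\leq\log Y\leq K^{1/900}$. We can write
$P(\tau)^r=\sum_{n\leq(2K)^r}\rho(n)n^{ic\tau}$ with $0\leq\rho(n)\leq r!$ and
$\sum_n\rho(n)\leq K^r$. The mean value theorem for Dirichlet polynomials
[8, Theorem 9.1] gives, uniformly in $r$,
$$\int_{-Y}^Y|P(\tau)|^{2r}d\tau\ll(Y+(2K)^r)\sum_n\rho(n)^2\ll(2r)^rK^{2r}.$$
So the measure of the set is
$\ll(2rK^{2/900})^r\leq K^{r/300}\leq Y^{1/150}$.
\end{proof}

\section{\bf Proof of Theorem 1}

\subsection{\bf The fourth moment of a bilinear sum}

Let $B(t)$ be as in \eqref{B}. For primes $k\sim K$ put $\lambda_k=(k/K)^c$, and
define
\begin{equation}\label{S}
S(t):=\sum_{k\sim K}\sum_{l\sim L}b_l\,e\Big(t\Big(\frac{kl}{KL}\Big)^c\Big)
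=\sum_{k\sim K}B(\lambda_kt).
\end{equation}
H\"older's inequality and Lemma 3 give
\begin{equation}\label{trivial}
\int_{-T}^T|S(t)|^4dt\ll K^4(TL^2+L^4)\log^4L\qquad(T>0).
\end{equation}
The next lemma saves a power of $K$ away from $t=0$, whatever the coefficients
$b_l$ are.

\medskip
{\bf Lemma 6.} Let $L\geq10$, $(3\log L)^{900}\leq K\leq L$ and
$1\leq T\leq L^2$. Then
$$\int_{T\leq|t|\leq2T}|S(t)|^4dt\ll
K^4L^4\Big(\frac{\log^4L}{K^{1/450}}+\frac{KT}{L^2}+\frac KT\Big).$$

\begin{proof}
Since we may conjugate the $b_l$, it is enough to treat $t>0$. Fix a smooth
function $\psi\geq0$ with compact support in $(0,\infty)$ and with $\psi=1$ on
$[1,2^{c+1}]$. Put
$$V(y):=\psi(y)|B(Ty)|^2,\qquad
\widetilde V(\tau):=\int_0^\infty V(y)y^{i\tau}\frac{dy}y.$$
For $1\leq y\leq2$, Cauchy's inequality gives
$|S(Ty)|^2\leq K\sum_{k\sim K}V(\lambda_ky)$. The transform of $V(\lambda_ky)$
is $\lambda_k^{-i\tau}\widetilde V(\tau)$. So by Plancherel's theorem
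\begin{equation}\label{planch}
\int_T^{2T}|S(t)|^4dt\ll
K^2\int_{-\infty}^\infty|P(\tau)|^2\,T|\widetilde V(\tau)|^2d\tau,
\end{equation}
with $P$ as in \eqref{P}. We shall use four estimates for $\widetilde V$:
\begin{align}
T\int_{-\infty}^\infty|\widetilde V(\tau)|^2d\tau&\ll L^4\log^4L,\label{Va}\\
T|\widetilde V(\tau)|^2&\ll L^4(TL^{-2}+T^{-1})
&&\text{for all }\tau,\label{Vb}\\
T|\widetilde V(\tau)|^2&\ll L^6|\tau|^{-4}
&&\text{for }|\tau|\geq L^{9/4},\label{Vc}\\
T|\widetilde V(\tau)|^2&\ll L^4|\tau|^{-1/75}
&&\text{for }1\leq|\tau|\leq L^{9/4}.\label{Vd}
\end{align}

Plancherel's theorem and the fourth moment in Lemma 3 give \eqref{Va}. The
second moment in Lemma 3 gives $\widetilde V(\tau)\ll L+L^2/T$, which is
\eqref{Vb}. Since $V^{(j)}\ll_jL^2T^j$, repeated integration by parts gives
$\widetilde V(\tau)\ll L^2(T/|\tau|)^{18}$. If $|\tau|\geq L^{9/4}$, then
$T\leq|\tau|^{8/9}$, and \eqref{Vc} follows.

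To prove \eqref{Vd}, write
$\psi(y)y^{-1/2}=\int_{-\infty}^\infty\chi(v)y^{iv}dv$, where $\chi$ is a
Schwartz function. We claim that for $z>0$, with $s=1/2+iv$,
\begin{equation}\label{mellin}
\int_0^\infty\psi(y)y^{i\tau}e(\pm zy)\frac{dy}y
=\int_{-\infty}^\infty\chi(v-\tau)\Gamma(s)(\mp2\pi i)^{-s}z^{-s}dv,
\end{equation}
and that $\Gamma(s)(\mp2\pi i)^{-s}\ll1$. Indeed,
$\psi(y)y^{i\tau-1}=\int\chi(v-\tau)y^{s-1}dv$. Insert a factor $e^{-\sigma y}$
with $\sigma>0$ on the left of \eqref{mellin}, and use
$$\int_0^\infty y^{s-1}e^{-(\sigma\mp2\pi iz)y}dy
=\Gamma(s)(\sigma\mp2\pi iz)^{-s}.$$
Since $\Gamma(s)\ll e^{-\pi|v|/2}$, this is $O(z^{-1/2})$ uniformly in $\sigma$
and $v$. Letting $\sigma\to0$ proves the claim by dominated convergence.

Now expand $|B(Ty)|^2$. The diagonal terms contribute $O(L/|\tau|)$ to
$\widetilde V(\tau)$. To the other terms we apply \eqref{mellin} with
$z=T((l/L)^c-(l'/L)^c)$, $l>l'$. This gives
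$$\widetilde V(\tau)\ll\frac L{|\tau|}+T^{-1/2}\sum_\pm
\int_{-\infty}^\infty|\chi(v-\tau)|\,|D_\pm(v)|\,dv,$$
where $D_+$ and $D_-$ are sums of the type in Lemma 4. If
$|v-\tau|\leq|\tau|/2$, then $|v|\leq L^{5/2}$ and
$D_\pm(v)\ll L^2|\tau|^{-1/150}$. For the remaining $v$ we use $D_\pm(v)\ll L^2$
and the decay of $\chi$. As $L\leq T^{-1/2}L^2$, we obtain
$\widetilde V(\tau)\ll T^{-1/2}L^2|\tau|^{-1/150}$, which is \eqref{Vd}.

We return to \eqref{planch}, where always $|P(\tau)|\leq K$. By \eqref{Vb}, the
range $|\tau|\leq K$ contributes $\ll K^5L^4(TL^{-2}+T^{-1})$. By \eqref{Vc},
the range $|\tau|\geq L^{9/4}$ contributes $\ll K^4$. By \eqref{Va}, the points
with $|P(\tau)|\leq K^{1-1/900}$ contribute $\ll K^{4-1/450}L^4\log^4L$.

We divide the remaining points into the ranges $Y/2<|\tau|\leq Y$, where
$Y=2^jK\leq2L^{9/4}$ and $j\geq1$. Then $\log Y\leq3\log L\leq K^{1/900}$. By
Lemma 5 and \eqref{Vd}, these points contribute
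$$\ll K^4L^4\sum_YY^{1/150-1/75}\ll K^{4-1/150}L^4.$$
Adding the four contributions proves the lemma.
\end{proof}

\subsection{\bf Completion of the proof}

For later use in Theorem 2, we let the first variable run over an arbitrary set.
Put $\kappa=(9/8)^{1/c}$.

\medskip
{\bf Lemma 7.} Let $N$ be large, $(\log N)^{1000}\leq K\ll N^{1/10}$ and
$L=N/K$. Let ${\cal A}$ be a set of $\gg N/\log N$ integers in $(N,\kappa N]$.
For all $x\in[5N^c/2,11N^c/4]$ outside a set of measure
$O(N^cK^{-1/900}\log^{11}N)$, the inequality
$$|n^c+(kl)^c-x|<K^5N^{c-2}$$
has $\gg K^5\log^{-3}N$ solutions with $n\in{\cal A}$ and primes $k\sim K$,
$l\sim L$.

\begin{proof}
Let $b_l$ be the indicator function of the primes, let $S(t)$ be as in
\eqref{S}, and put $A(t):=\sum_{n\in{\cal A}}e(t(n/N)^c)$. Fix a smooth function
$F\geq0$, supported in $(-1,1)$ and positive on $[-1/2,1/2]$. Let $\widehat F$
be its Fourier transform. With $n,k,l$ as in the statement, define
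\begin{align*}
r_T(y)&:=T\sum_{n,k,l}F\Big(T\Big(\frac{n^c+(kl)^c}{N^c}-y\Big)\Big)\\
&\phantom{:}=\int_{-\infty}^\infty\widehat F(t/T)A(t)S(t)e(-ty)dt.
\end{align*}
We compare the two values
$$T_0:=K^3,\qquad T_1:=L^2K^{-3}=N^2K^{-5}.$$

We first bound $r_{T_0}$ from below. Let $5/2\leq y\leq11/4$, $n\in{\cal A}$ and
$K<k\leq\kappa K$. Then
$$\frac{11}9\leq\frac{y-(n/N)^c}{(k/K)^c}\leq\frac74.$$
So the real $l$ with $|(n/N)^c+(kl/N)^c-y|\leq1/(2T_0)$ fill an interval inside
$(L,2L]$ of length $\asymp L/K^3\gg L^{2/3}$. By Ingham [7], the prime number
theorem holds in intervals of length at least $L^{5/8+\varepsilon}$ near $L$.
Our interval therefore contains $\gg L/(K^3\log L)$ primes. Hence
\begin{equation}\label{lower}
r_{T_0}(y)\gg N^2\log^{-3}N\qquad(5/2\leq y\leq11/4).
\end{equation}

Next put $\mu(t):=|\widehat F(t/T_1)-\widehat F(t/T_0)|^2$. As $T_0\leq T_1$, we
have
\begin{equation}\label{mu}
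\mu(t)\ll\min\big(t^2/T_0^2,\ 1,\ T_1^2/t^2\big).
\end{equation}
Plancherel's theorem and Cauchy's inequality give
\begin{equation}\label{cs}
\int_{-\infty}^\infty|r_{T_1}(y)-r_{T_0}(y)|^2dy\leq
\Big(\int_{-\infty}^\infty\mu|A|^4dt\Big)^{1/2}
\Big(\int_{-\infty}^\infty\mu|S|^4dt\Big)^{1/2}.
\end{equation}
By \eqref{mu} and Lemma 3,
$$\int_{-\infty}^\infty\mu|A|^4dt\ll\sum_{j\geq0}4^{-j}(2^jT_1N^2+N^4)\log^4N
\ll N^4\log^4N.$$

We split the last integral in \eqref{cs} into three ranges. By \eqref{mu} and
\eqref{trivial}, the range $|t|\leq K^2$ contributes $\ll K^{-2}N^4\log^4N$.
In the same way, the range $|t|\geq L^2K^{-2}=KT_1$ contributes
$$\ll\sum_{j\geq0}4^{-j}K^{-2}\cdot K^4(2^jK^{-2}L^4+L^4)\log^4N
\ll K^{-2}N^4\log^4N.$$
The middle range is covered by $O(\log N)$ sets $T\leq|t|\leq2T$ with
$K^2\leq T\leq L^2K^{-2}$. By Lemma 6 it contributes
$\ll K^{-1/450}N^4\log^5N$. Thus
\begin{equation}\label{var}
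\int_{-\infty}^\infty|r_{T_1}(y)-r_{T_0}(y)|^2dy\ll N^4K^{-1/900}\log^5N.
\end{equation}

By \eqref{lower} and \eqref{var}, we have
$r_{T_1}(y)\geq r_{T_0}(y)/2\gg N^2\log^{-3}N$ for all $y\in[5/2,11/4]$ outside
a set of measure $O(K^{-1/900}\log^{11}N)$. For such $y$ the sum defining
$r_{T_1}(y)$ has $\gg N^2T_1^{-1}\log^{-3}N=K^5\log^{-3}N$ nonzero terms. Each of
them satisfies $|n^c+(kl)^c-yN^c|<N^c/T_1=K^5N^{c-2}$.
\end{proof}

We can now prove Theorem 1. We may assume that $X$ is large and that
$W\geq(\log X)^{49500}$, since otherwise the exceptional set may be all of
$[X,2X]$. The interval $[X,2X]$ is covered by the eight intervals
$[5N^c/2,11N^c/4]$ with
$$5N^c/2=(11/10)^jX\qquad(j=0,1,\dots,7).$$
For each of them define $K$ by $K^5N^{c-2}=WX^{1-2/c}$. Then $K\asymp W^{1/5}$,
so $K$ satisfies the conditions of Lemma 7. Let ${\cal A}$ be the set of primes
in $(N,\kappa N]$. Lemma 7 shows that \eqref{main} has $\gg W\log^{-3}X$
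solutions outside a set of measure $O(XW^{-1/4500}\log^{11}X)$. This proves
Theorem 1.

\section{\bf Proof of Theorem 2 and the corollaries}

\subsection{\bf Proof of Theorem 2}

Let $1<c<2$ and let $N$ be large. For one of the values $j=0,1$, at least half of
the primes in $(N,\kappa N]$ satisfy
\begin{equation}\label{frac}
j/2\leq\{p^c\}<(j+1)/2.
\end{equation}
Let ${\cal A}$ be the set of these primes. We apply Lemma 7 with
$K=N^{(2-c)/10}$, so that $K^5N^{c-2}\leq1/8$.

Let $n$ be an integer with $[n,n+2]\subset[5N^c/2,11N^c/4]$. Let $I_n$ be the
interval of length $1/4$ with centre $n+(2j+3)/4$. Suppose that $I_n$ contains a
point outside the exceptional set of Lemma 7. Then there are $p\in{\cal A}$ and
$m=p_1p_2$ with
$$(j+1)/2<p^c+m^c-n<(j+2)/2.$$
By \eqref{frac} this gives $0<[p^c]+m^c-n<1$, that is, $n=[p^c]+[m^c]$.

The intervals $I_n$ are disjoint. Hence the number of integers in
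$[5N^c/2,11N^c/4]$ with no such representation is
$$\ll1+N^{c-(2-c)/9000}\log^{11}N\ll(N^c)^{1-(2-c)/18000},$$
where the last step uses $c<2$. Summing over values of $N^c$ in a geometric
progression of ratio $11/10$ gives Theorem 2.

\subsection{\bf Proof of the corollaries}

Let $R$ be large and define $N$ by $R=2^{c+2}N^c$. There are
$\gg N^2\log^{-2}N$ pairs of primes $p_2,p_3\sim N$, and for each of them
$R-p_2^c-p_3^c$ lies in $[R/2,R]$.

For Corollary 1, put $X=R/2$, $W=(\log X)^{90000}$ and
$H=WX^{1-2/c}\asymp WN^{c-2}$. Cut $[X,2X]$ into intervals of length between
$H/2$ and $H$. Let $\nu_i$ be the number of pairs for which $R-p_2^c-p_3^c$ lies
in the $i$-th interval. Lemma 2 gives $\sum_i\nu_i^2\ll WN^2\log^4N$. By
Cauchy's inequality, $\nu_i>0$ for $\gg N^2W^{-1}\log^{-8}N$ intervals, and their
total length is $\gg X\log^{-8}X$. The exceptional set in Theorem 1 has measure
$O(X\log^{-9}X)$. So one of these intervals contains a point $x$ for which
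\eqref{main} is soluble. It follows that there are primes with
$$|p_1^c+p_2^c+p_3^c+(p_4p_5)^c-R|<2H,$$
which proves Corollary 1.

For Corollary 2, let $1<c<2$ and let $R$ be an integer. If two pairs give the
same value of $[p_2^c]+[p_3^c]$, then their sums $p_2^c+p_3^c$ differ by less
than $2$. By Lemma 2 there are $O(N^{4-c}\log^4N)$ such coincidences. By Cauchy's
inequality, $R-[p_2^c]-[p_3^c]$ takes $\gg R\log^{-8}R$ distinct values in
$[R/2,R]$. By Theorem 2, one of them has the form $[p_1^c]+[(p_4p_5)^c]$. This
proves Corollary 2.

\end{document}
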